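\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}^3}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ev}{ev}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The exact range of the symplectic construction]{The exact range of the symplectic construction of stable rank 2 bundles on $\mathbb{P}^3$}
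\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study stable rank 2 bundles on $\mathbb{P}^3$ with $c_1=e\in\{-1,0\}$ given by monads $\mathcal{O}(e-a)\to\mathbb{E}\to\mathcal{O}(a)$, where $\mathbb{E}$ is a general (twisted) symplectic rank 4 instanton of charge $k$. For $a\ge3$ we prove that they fill a component of the moduli space if and only if $3k\le2(a-1)(a-3)$ for $e=0$, respectively, $3k\le(a-1)(a-2)$ for $e=-1$. The previously known ranges were linear in $a$. For $e=0$, $a=2$ we obtain a component for every $k$. Thus the series $\Sigma_0$ and $\Sigma_1$ of A.~Tikhomirov, S.~Tikhomirov and D.~Vasiliev extend to all $c_2\ge5$, respectively, to all even $c_2\ge58$. For $e=0$ we also show, leaving aside three pairs $(a,k)$, that beyond the bound these bundles deform to instantons or to bundles with $h^1(E(-2))=1$.
\end{abstract}

\maketitle

\section{Introduction}\label{section 1}

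Let $\calb(e,n)$, $e\in\{-1,0\}$, denote the moduli scheme of stable rank 2 vector bundles on $\PP$ with $c_1=e$ and $c_2=n$. Its expected dimension is $8n-3+2e$. In 1978 R.~Hartshorne \cite{H} obtained components of this dimension from disjoint unions of lines (the instanton components, $e=0$) and of conics ($e=-1$). In 1988 L.~Ein \cite{Ein} found a large series of components whose general bundle $E$ has a cyclic module $H^1_*(E)$.

A further source of components is provided by the monads
\begin{equation}\label{monad}
0\to\calo(e-a)\xrightarrow{s}\bE\xrightarrow{{}^ts}\calo(a)\to0,\qquad a\ge2,
\end{equation}
where $\bE$ is a rank 4 symplectic instanton of charge $k\ge1$, twisted if $e=-1$ (see Section \ref{section 2}). The cohomology bundle has $c_1=e$ and
\begin{equation}\label{n}
c_2=n=a(a-e)+(1-e)k.
\end{equation}
C.~Almeida, M.~Jardim, A.~Tikhomirov and S.~Tikhomirov \cite{AJTT} showed that for $e=0$, $k=1$, $a\ne3$ one gets a component of $\calb(0,n)$. A.~Tikhomirov, S.~Tikhomirov and D.~Vasiliev \cite{TTV} then took for $\bE$ a general deformation of a sum of two rank 2 bundles, of total charge $k=2m+\eps$, where $m\ge1$, $\eps\in\{0,1\}$. For $e=0$ they obtained a series $\Sigma_0$ of components under the assumption that $5\le a\le12$, $k\le2a-8$, or $a\ge12$, $k\le2a+2$. This gives one component for each $n\ge146$. For $e=-1$ they obtained a series $\Sigma_1$ under the assumption $k+\eps\le a-3$, which omits infinitely many even values of $n$. They also listed twelve examples with small $n$. The later papers \cite{KTT}, \cite{FJ}, \cite{FS} construct components from other monads, and the range for $\Sigma_0$ used in \cite{FS} is still that of \cite{TTV}.

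In this article we determine the exact range of the construction. Our first main result, Theorem \ref{Thm A}, says that for $e=0$ and $a\ge3$ the monads \eqref{monad} with general $\bE$ give a component \emph{if and only if}
$$3k\le2(a-1)(a-3),$$
and that for $a=2$ there is a component for \emph{every} $k$. All these components are generically smooth. The bound $n\ge146$ is thereby replaced by $n\ge5$, the least value allowed by \eqref{n}. Moreover, the number of components obtained in $\calb(0,n)$ is $(1-\sqrt{3/5})\sqrt n+O(1)$. Our second result, Theorem \ref{Thm B}, gives the necessary and sufficient condition
$$3k\le(a-1)(a-2)$$
for $e=-1$, and hence components for all even $n\ge58$.

The third result, Theorem \ref{Thm C}, describes what happens beyond the bound when $e=0$. The bundles $E$ still have $h^1(E(-2))=\binom{a+1}{3}$. We prove that they are nevertheless limits of instantons if this number is even, and of bundles with $h^1(E(-2))=1$ if it is odd. Examples of non-instanton bundles which are limits of instantons go back to A.~P.~Rao \cite{Rao}. Our proof of Theorem \ref{Thm C} does not cover the pairs $(a,k)=(4,3),(4,4),(6,11)$, and we do not prove its analogue for $e=-1$. Theorems \ref{Thm A} and \ref{Thm B} have no exceptions. Their ``only if'' parts refer, like the construction of \cite{TTV}, to a general middle term $\bE$.

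The article is organized as follows. In Section \ref{section 2} we show that a general $\bE$ has natural cohomology. The idea of reducing such a statement, by degeneration, to the postulation of lines and conics is due to R.~Hartshorne and A.~Hirschowitz \cite{HH2}, who treated rank 2. Degenerations along lines are also used in \cite{JMT} and \cite{TTV}. Sections \ref{section 3} and \ref{section 4} contain Theorems \ref{Thm A} and \ref{Thm B}; the deformation argument there refines the one in \cite{TTV}. In Section \ref{section 5} we compute a second order obstruction to deforming the classes in $H^1(E(-2))$ and deduce Theorem \ref{Thm C}. Section \ref{section 6} lists the first components of the two series.

\medskip\noindent
\textbf{Conventions and notation}.
\begin{itemize}
\item The base field is $\C$. We write $\calo=\calo_{\PP}$ and $S_t=H^0(\calo(t))$.
\item A symplectic structure on a bundle $F$ is a nondegenerate pairing $\langle\ ,\ \rangle:\wedge^2F\to\calo(e)$. Its bundle of infinitesimal automorphisms is $\ad F\simeq S^2F(-e)$. In rank 2 this is the bundle of traceless endomorphisms.
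\item A bundle has \emph{natural cohomology} if each of its twists has at most one nonzero cohomology group.
\end{itemize}

\section{Some properties of symplectic instantons}\label{section 2}

Fix $e$ and $k\ge1$. Let $U_1,\dots,U_{k+2}$ be copies of the symplectic bundle $\calo\oplus\calo(e)$, and put
$$W=U_{k+1}\oplus U_{k+2},\qquad B=U_1\oplus\dots\oplus U_k\oplus W.$$
Sections $\beta_1,\dots,\beta_k$ of $B(1-e)$ define a sequence
\begin{equation}\label{big monad}
0\to\calo(e-1)^k\xrightarrow{{}^t\beta}B\xrightarrow{\beta}\calo(1)^k\to0,
\end{equation}
where ${}^t\beta$ has columns $\beta_i$ and $\beta$ has rows $\langle\beta_i,\cdot\rangle$. It is a complex when
$$\mu(\beta):=(\langle\beta_i,\beta_j\rangle)_{i<j}\in S_{2-e}^{\binom k2}$$
vanishes. If, in addition, $\beta$ is an epimorphism, then \eqref{big monad} is a monad. Its cohomology $\bE=\bE_\beta$ is a rank 4 symplectic bundle, which we call a \emph{symplectic instanton of charge $k$}. The monad gives
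\begin{gather}
H^1(\bE(t))=\coker\big(H^0(B(t))\xrightarrow{\beta}S_{t+1}^k\big),\qquad h^0(\bE(-1))=0,\label{H1}\\
h^2(\bE(t))=h^3(\bE(t-1))=0\quad\text{for }t\ge-1,\label{H23}\\
\chi(\bE(t))=\begin{cases}(t+2)\big(\frac23(t+1)(t+3)-k\big),&e=0,\\[2pt] (2t+3)\big(\frac13(t+1)(t+2)-k\big),&e=-1.\end{cases}\label{chi}
\end{gather}
The symmetric square of \eqref{big monad}, twisted by $\calo(-e)$, is a complex in degrees $-2,\dots,2$ with cohomology $\ad\bE$. Its terms are sums of line bundles of degree $\ge-3$, so its global sections compute $H^*(\ad\bE)$. The last map on global sections is the differential $d\mu$. Hence
\begin{equation}\label{ad}
H^3(\ad\bE)=0,\qquad H^2(\ad\bE)=\coker d\mu,\qquad\ker d\mu\twoheadrightarrow H^1(\ad\bE),
\end{equation}
where the last arrow is the Kodaira--Spencer map.

Choose sections $\sigma_i\in H^0(U_i(1-e))$, $1\le i\le k$, whose zero schemes $C_i$ are pairwise disjoint curves. These are lines for $e=0$ and conics for $e=-1$. Then $\beta^0=(\sigma_1,\dots,\sigma_k)$ lies in $\mu^{-1}(0)$. At $\beta^0$ the $(i,j)$-component of $d\mu$ involves only the $U_j$-component of $\dot\beta_i$ and the $U_i$-component of $\dot\beta_j$. Its image is the degree $2-e$ part of the ideal $I_{C_i}+I_{C_j}$. This is all of $S_{2-e}$, as the ideal is a complete intersection of type $(1,1,1,1)$ or $(1,1,2,2)$. Thus $d\mu$ is surjective at $\beta^0$, even on the variations with zero $W$-components.

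The points $\beta^0$ form an irreducible family of smooth points of $\mu^{-1}(0)$, so they lie on a single irreducible component. Let $\calp$ be the open part of this component on which $\beta$ and $d\mu$ are surjective. By a \emph{general} symplectic instanton we mean $\bE_\beta$ for a general $\beta\in\calp$.

For any $v=(v_1,\dots,v_k):W\to\calo(1)^k$ the implicit function theorem gives an analytic arc
\begin{equation}\label{arc}
\beta(\eps)=(\beta'(\eps),\eps v)\in\mu^{-1}(0),\qquad\beta(0)=\beta^0,
\end{equation}
where $\beta'$ is the restriction to $U_1\oplus\dots\oplus U_k$. For $\eps\ne0$ the morphism $\beta(\eps)$ differs from $\tilde\beta(\eps)=(\beta'(\eps),v)$ by an automorphism of the bundle $B$. If each $v_i$ is surjective along $C_i$, then $\tilde\beta(0)$ is an epimorphism, and so $\beta(\eps)\in\calp$ for small $\eps\ne0$. On sections in degree $t$, the map $\tilde\beta(0)$ has the same cokernel as
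$$\Phi_t:\ H^0(W(t))\to\bigoplus_{i=1}^kH^0(\calo_{C_i}(t+1)),\qquad f\mapsto(v_i(f)|_{C_i})_i.$$

We shall use the following theorem of Hartshorne and Hirschowitz \cite{HH1}: for a general union $Z$ of lines in $\PP$, the restriction $S_t\to H^0(\calo_Z(t))$ has maximal rank for all $t\ge0$. A general point imposes one condition on any nonzero linear system. Therefore
\begin{equation}\label{HH}
\text{general lines and points impose conditions of maximal rank on }S_t.
\end{equation}

\begin{lemma}\label{max rank}
For $t\ge-1$ and general $C_i$, $v_i$, the map $\Phi_t$ has maximal rank.
\end{lemma}

\begin{proof}
We may assume $t\ge0$. The data $(C_i,v_i)$ vary in an irreducible family, so one example suffices. Surjectivity persists when $k$ decreases, and injectivity persists when $k$ increases. Write $f=(f_1,f_2,f_3,f_4)$ with $f_1,f_2\in S_t$ and $f_3,f_4\in S_{t+e}$.

\emph{Case $e=0$.} Let $x,y$ be coordinates on a line $L$, and let $p=(0:1)$. For $j\ne j'$ put
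\begin{equation}\label{degen}
v(f)|_L=xf_j+\tau yf_{j'},\qquad\tau\in\C^*.
\end{equation}
Write this form as $xg+\tau cy^{t+1}$, and use $(g,c)$ as coordinates on $H^0(\calo_L(t+1))$. As $\tau\to0$, the map $f\mapsto(g,c)$ tends to $f\mapsto(f_j|_L,f_{j'}(p))$. We say that the line is assigned to $f_j$ and its point to $f_{j'}$.

Degenerate all $k$ lines in this way. If $k_j$ lines and $l_j$ points are assigned to $f_j$, the limit map is a direct sum of four restriction maps, imposing $n_j=k_j(t+1)+l_j$ conditions on $f_j$. Each summand has maximal rank by \eqref{HH}, since its points lie on distinct general lines assigned to other summands. By Hall's marriage theorem, any nonnegative integers with $\sum k_j=\sum l_j=k$ and $k_j+l_j\le k$ can occur.

Put $N=\dim S_t$. It is enough to let $k$ be the floor or the ceiling of $4N/(t+2)$, and to make the $n_j$ differ by at most 1, for then they are all $\le N$ or all $\ge N$. If $t\ge2$, then $k\ge3(t+1)$. Divide $k$ into parts $k_j$, and $k(t+2)$ into parts $n_j$, as evenly as possible, and set $l_j=n_j-k_j(t+1)$. Then
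$$l_j\ge\tfrac14(k-3t-6)>-1,\qquad k_j+l_j\le\tfrac14(2k+3t+3)\le k.$$
In the remaining cases $(t,k)=(0,2),(1,5),(1,6)$ take $(k_j;l_j)$ equal to
$$(1,1,0,0;\,0,0,1,1),\qquad(2,1,1,1;\,0,2,2,1),\qquad(2,2,1,1;\,1,1,2,2).$$

\emph{Case $e=-1$.} Let $C=L\cup L'$ be a line pair with node $o$, and let $p\in L'\setminus\{o\}$. Take a nonzero linear form $h$ on $C$ vanishing on $L'$, and a nonzero quadratic form $h'$ on $C$ vanishing on $L$ and at $p$. Put
$$v(f)|_C=hf_1+h'f_3+\tau(gf_2+g'f_4).$$
The sections $hf_1+h'f_3$ are exactly the sections of $\calo_C(t+1)$ vanishing at $o$ and $p$. The values of the forms $g,g'$ at these two points are arbitrary. Rescaling as above, we get the limit conditions $f_1|_L$, $f_3|_{L'}$ and, at each of $o$ and $p$, the value of $f_2$ or of $f_4$, at our choice. Call this a conic of type $(1,3)$. Type $(2,4)$ is defined symmetrically. In the same way, using linear equations of $L'$ and $L$ as the coefficients of $f_1$ and $f_2$, we get type $(1,2)$, with limit conditions $f_1|_L$, $f_2|_{L'}$, $f_3(o)$. The lines and points assigned to any one $f_j$ are again general, so \eqref{HH} applies.

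Let $M=\lfloor(t+1)(t+2)/6\rfloor$. Take $M$ conics of each of the types $(1,3)$ and $(2,4)$, with their points assigned to $f_2$ and $f_1$, respectively. This imposes $M(t+3)$ conditions on each of $f_1,f_2$, and $Mt$ conditions on each of $f_3,f_4$. If $3\nmid t$, these numbers are $\dim S_t$ and $\dim S_{t-1}$, so $\Phi_t$ is bijective for $k=2M$. If $3\mid t$, they fall short by $t/3+1$ and $t/3$, so $\Phi_t$ is surjective for $k=2M$. In this case add a conic of type $(1,2)$, and reassign $t/3\le2M$ points from $f_2$ to $f_4$ and as many from $f_1$ to $f_3$. All four summands become injective, so $\Phi_t$ is injective for $k=2M+1$.
\end{proof}

\begin{proposition}\label{natural}
The set $\calp^{nat}$ of those $\beta\in\calp$ for which $\bE_\beta$ has natural cohomology is open and nonempty.
\end{proposition}

\begin{proof}
Fix $t\ge-1$ and take an arc \eqref{arc} with general $C_i,v_i$. By \eqref{H1}, semicontinuity and Lemma \ref{max rank}, for small $\eps\ne0$ we have
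$$h^1(\bE_{\beta(\eps)}(t))\le\dim\coker\Phi_t=\max\{0,-\chi(\bE(t))\}.$$
By \eqref{H23}, this twist has at most one nonzero cohomology group. The condition is open, and by Castelnuovo--Mumford regularity only finitely many $t\ge-1$ need to be considered. The other twists follow by Serre duality, except for $e=0$, $t=-2$, where \eqref{big monad} shows that all cohomology vanishes.
\end{proof}

\begin{remark}\label{same}
The middle terms used in \cite{TTV} belong to $\calp$. Indeed, take disjoint curves $C_0,\dots,C_m$, and consider the rank 2 analogue of \eqref{big monad} on $U_0\oplus\dots\oplus U_m$ with $\beta_i=\sigma_i+\lambda\sigma_0$, $\lambda\ne0$. Then $\sigma_0$ induces a section of a twist of the cohomology bundle, vanishing on $C_0\cup\dots\cup C_m$. So this is one of the bundles of \cite{H}. For general curves and small $\lambda$, a direct sum of two such monads is close to a point $\beta^0$ and lies in $\calp$. By \eqref{ad}, all small symplectic deformations of this sum occur in $\calp$.
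\end{remark}

\section{Components of the moduli of bundles with even determinant}\label{section 3}

The first two propositions of this section hold for both values of $e$. Let $a\ge2$, $b=a-e$, $\beta\in\calp$, and let $s$ be a nowhere vanishing section of $\bE(b)$. It defines a monad \eqref{monad}. Put
$$K=\ker({}^ts),\qquad E=K/\mathrm{im}(s).$$
Then $H^i(E(t))=H^i(K(t))$ for $i=1$ and all $t$, and for $i=0$ and $t\le0$. By \eqref{H1},
\begin{equation}\label{H1E}
H^1(E(t))\simeq S_{a+t}\quad\text{for }t\le-2,\qquad h^1(E(-1))=\dim S_{a-1}+k.
\end{equation}
The bundle $E$ is stable if and only if $h^0(E)=0$. This holds whenever $\beta\in\calp^{nat}$. Indeed, $h^0(\bE)=0$ by \eqref{chi} unless $(e,k)=(0,1)$, and in that case all the bundles $E$ are stable by \cite[Section 3]{AJTT}.

Every section $s$ of $\bE(b)$ lifts to a section $\tilde s$ of $B(b)$ with $\beta(\tilde s)=0$. Let $Y\subset\calp\times H^0(B(b))$ be the scheme defined by this equation and by the open conditions that $s$ vanishes nowhere and $E$ is stable. Let $\pi:Y\to\calb(e,n)$ be the modular morphism. Call a point of $Y$ \emph{regular} if the differential of $(\beta,\tilde s)\mapsto\beta(\tilde s)\in S_{b+1}^k$ is surjective there. Regular points are smooth. By \eqref{H1} and \eqref{ad}, regularity means that the map $H^1(\ad\bE)\to H^1(\bE(b))$ induced by $\phi\mapsto\phi(s)$ is surjective.

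\begin{proposition}\label{deform}
At a regular point $y\in Y$ we have $h^2(\ad E)=h^0(\bE(b-4))$, and there is an exact sequence
\begin{equation}\label{tangent}
T_yY\xrightarrow{d\pi}H^1(\ad E)\to H^2(\bE(-a))\to0.
\end{equation}
If $h^1(\bE(b-4))=0$, then $\pi$ is smooth at $y$, and $\calb(e,n)$ is smooth at $[E]$ of dimension $8n-3+2e+h^0(\bE(b-4))$.
\end{proposition}

\begin{proof}
Let $\mathfrak q\subset\ad\bE$ be the annihilator of $s$. There are exact triples
\begin{equation}\label{q}
0\to\mathfrak q\to\ad\bE\to\bE(b)\to0,\qquad0\to K(-a)\to\mathfrak q\to\ad E\to0,
\end{equation}
where $z\in K(-a)$ acts by $w\mapsto\langle s,w\rangle z+\langle z,w\rangle s$. The first triple, regularity, \eqref{H23} and \eqref{ad} give $H^2(\mathfrak q)=H^3(\mathfrak q)=0$. Since $\bE(-a)/K(-a)\simeq\calo$, we have $H^i(K(-a))=H^i(\bE(-a))$ for $i=2,3$. So the second triple yields
$$H^1(\mathfrak q)\to H^1(\ad E)\to H^2(\bE(-a))\to0,\qquad H^2(\ad E)\simeq H^3(\bE(-a)).$$
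The space $H^1(\mathfrak q)$ classifies first order deformations of the pair consisting of the symplectic bundle $\bE$ and the section $s$. Each of them comes from $T_yY$: the deformed bundle is given by a monad \eqref{big monad} because of \eqref{ad}, and its section lifts to the middle term. This proves \eqref{tangent}. By Serre duality, $H^i(\bE(-a))$ is dual to $H^{3-i}(\bE(b-4))$, which gives the formula for $h^2(\ad E)$.

If $h^1(\bE(b-4))=0$, then $d\pi$ maps the tangent space at the smooth point $y$ onto the Zariski tangent space at $[E]$. Hence $\pi$ and its target are smooth at these points. Finally, $h^1(\ad E)-h^2(\ad E)=8n-3+2e$ by Riemann--Roch.
\end{proof}

Let $Y^{nat}$ be the part of $Y$ over $\calp^{nat}$, and set
$$\calf_e(a,k)=\pi(Y^{nat}),\qquad\delta=\chi(\bE(b-4)).$$

\begin{proposition}\label{dichotomy}
Let $b\ge3$.
\begin{enumerate}
\item[(i)] The family $\calf_e(a,k)$ is nonempty if $\chi(\bE(b-1))\ge0$, and empty if $\chi(\bE(b))\le0$. When nonempty, it is irreducible.
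\item[(ii)] If $\delta\ge0$, it is a nonempty smooth open subset of $\calb(e,n)$ of dimension $8n-3+2e+\delta$.
\item[(iii)] If $\delta<0$ and the family is nonempty, then $H^2(\ad E)=0$ at all its points, and it has codimension $-\delta$ in the unique component of $\calb(e,n)$ containing it.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\bE$ have natural cohomology. If $\chi(\bE(b-1))\ge0$, then $\bE$ is $b$-regular by \eqref{H23}. So $\bE(b)$ is globally generated of rank 4, and its general section has no zeros. If $\chi(\bE(b))\le0$, it has no nonzero sections. Whenever $Y^{nat}$ is nonempty we have $h^1(\bE(b))=0$. Then $Y^{nat}$ is open in a vector bundle over $\calp^{nat}$, and all its points are regular. This proves (i).

If $\delta\ge0$, then $\chi(\bE(b-1))\ge0$ by \eqref{chi}. Moreover, $h^0(\bE(b-4))=\delta$ and $h^1(\bE(b-4))=0$, so Proposition \ref{deform} gives (ii). If $\delta<0$, the same proposition shows that $H^2(\ad E)=0$ and that $d\pi$ has corank $-\delta$ everywhere on $Y^{nat}$. Now (iii) follows by generic smoothness.
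\end{proof}

We come to the main result of this section.

\begin{theorem}\label{Thm A}
Let $k\ge1$ and $n=a^2+k$.
\begin{enumerate}
\item[(i)] For $a\ge3$, the closure of $\calf_0(a,k)$ is an irreducible component of $\calb(0,n)$ if and only if
\begin{equation}\label{range}
3k\le2(a-1)(a-3).
\end{equation}
This component $\calm_0(a,k)$ is generically smooth, of dimension
$$8n-3+(a-2)\Big(\frac23(a-1)(a-3)-k\Big)=4\binom{a+3}{3}+k(10-a)-11.$$
\item[(ii)] For $a=2$ and every $k$, the scheme $\calb(0,n)$ has a generically smooth component $\calm_0(2,k)$ of dimension $8n-3$ whose general bundle is the cohomology of a monad \eqref{monad}.
\item[(iii)] These components are pairwise distinct, and none is an instanton or an Ein component. One of them occurs for each $n\ge5$, and one of dimension greater than $8n-3$ for each $n\ge50$. Their number in $\calb(0,n)$ is $(1-\sqrt{3/5})\sqrt n+O(1)$.
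\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{dichotomy} combined with \eqref{chi}.

(ii) For large $k$ the middle term cannot be general, so we construct $\beta$ and $\tilde s$ together. Choose $\sigma_{k+1}\in H^0(U_{k+1}(2))$ vanishing on an elliptic quartic $C_{k+1}$ disjoint from the lines $C_1,\dots,C_k$. The pair $(\beta^0,\sigma_{k+1})$ solves the equations
$$\langle\beta_i,\beta_j\rangle=0,\qquad\langle\beta_i,\tilde s\rangle=0.$$
Each ideal $I_{C_i}+I_{C_{k+1}}$ is a complete intersection of type $(1,1,2,2)$ and so contains $S_3$. As in Section \ref{section 2}, the differential of the system is therefore surjective, already on the variations with zero $U_{k+2}$-components.

Choose $v=(v_1,\dots,v_{k+1}):U_{k+2}\to\calo(1)^k\oplus\calo(2)$ with $v_i$ surjective along $C_i$. There is an arc of solutions along which the morphism
$$(\beta,\langle\tilde s,\cdot\rangle):B\to\calo(1)^k\oplus\calo(2)$$
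restricts to $\eps v$ on $U_{k+2}$. After rescaling $U_{k+2}$, this morphism tends to the one given by $\sigma_1,\dots,\sigma_{k+1}$ and $v$. The limit is an epimorphism. It is also injective on global sections, since $v_1$ embeds $H^0(U_{k+2})$ in $H^0(\calo_{C_1}(1))$ and the two equations of each $C_i$ are independent. Both properties persist for small $\eps\ne0$. They show that $\beta\in\calp$, that $s$ has no zeros, and that $h^0(E)=0$. We thus have a regular point of $Y$. As $H^*(\bE(-2))=0$, Proposition \ref{deform} gives (ii).

(iii) By \eqref{H1E}, a general bundle $E$ of the component determines $a$, and hence $k$. The same formula shows that $h^1(E(-2))\ne0$ and that $H^1_*(E)$ is not cyclic. This proves the first assertion. Part (ii) covers all $n\ge5$. For $a\ge7$ the inequality \eqref{range} is strict for $1\le k\le2a+1$, and these pairs cover all $n\ge50$. Lastly, the components from (i) in $\calb(0,n)$ correspond to the integers $a\ge3$ with $a^2<n\le\frac53a^2-\frac83a+2$.
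\end{proof}

By Remark \ref{same}, these components include the series $\Sigma_0$ of \cite{TTV}.

\section{Components of the moduli of bundles with odd determinant}\label{section 4}

For $e=-1$ we have $b=a+1\ge3$, and \eqref{chi} gives
$$\delta=(2a-3)\Big(\frac13(a-1)(a-2)-k\Big).$$
This leads to the following extension of the series $\Sigma_1$.

\begin{theorem}\label{Thm B}
Let $a\ge2$, $k\ge1$ and $n=a(a+1)+2k$. The closure of $\calf_{-1}(a,k)$ is an irreducible component of $\calb(-1,n)$ if and only if
$$3k\le(a-1)(a-2).$$
This component $\calm_{-1}(a,k)$ is generically smooth, of dimension
$$8n-5+\delta=4\binom{a+3}{3}+2\binom{a+3}{2}-k(2a-19)-17.$$
These components are pairwise distinct, and none is a Hartshorne or an Ein component. One of them occurs for each even $n\ge58$. For even $n$, their number in $\calb(-1,n)$ is $(1-\sqrt{3/5})\sqrt n+O(1)$.
\end{theorem}

\begin{proof}
The criterion, the smoothness and the dimension follow from Proposition \ref{dichotomy}. The components are distinguished by \eqref{H1E} as before, since the bundles obtained from disjoint conics have $h^1(E(-2))=0$. For $a\ge7$ the values $1\le k\le a+1$ are admissible, and they cover all even $n\ge58$. The components in $\calb(-1,n)$ correspond to the integers $a\ge2$ with $a^2+a<n\le\frac53a^2-a+\frac43$.
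\end{proof}

\section{Deformation to instantons beyond the range}\label{section 5}

In this section $e=0$, $a\ge3$ and $d=a-2$. We assume that \eqref{range} fails, that is, $3k>2(d^2-1)$. We use Dolbeault cohomology, and $\int$ denotes the trace $H^3(\calo(-4))\to\C$.

Let $\beta\in\calp$, and let $\xi$ be a closed $(0,2)$-form with values in $\bE(-a)$. Since $H^*(\bE(-2))=0$, for each $g\in S_d$ there is a $(0,1)$-form $u_g$ with $\db u_g=g\xi$, unique up to an exact form. By Stokes' formula,
$$\omega_\xi(f,g)=\int\langle f\xi,u_g\rangle$$
is a well defined skew form on $S_d$.

We first express it through the monad \eqref{big monad}. By Serre duality and \eqref{H1}, the class of $\xi$ is a $k$-tuple of functionals $\xi_i\in S_{d-1}^\vee$ annihilating $\beta(H^0(B(d-2)))$. Contracting $\beta_i\otimes\beta_j$ with the symplectic form of $B$ gives a tensor $A_{ij}\in S_1\otimes S_1$. It lies in $\wedge^2S_1$, because $\langle\beta_i,\beta_j\rangle=0$. The matrix $(A_{ij})$ is the classical hypernet of quadrics of the instanton. We identify $\wedge^4S_1$ with $\C$.

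\begin{lemma}\label{formula}
There is a universal constant $c\ne0$ such that, for $x,y\in S_1$ and $f,g\in S_{d-1}$,
\begin{equation}\label{displ}
\omega_\xi(xf,yg)-\omega_\xi(yf,xg)=c\sum_{i,j}(A_{ij}\wedge x\wedge y)\,\xi_i(f)\,\xi_j(g).
\end{equation}
These equations determine the skew form $\omega_\xi$. In particular, it depends only on the class of $\xi$, and it varies algebraically with $(\beta,\xi)$.
\end{lemma}

\begin{proof}
Let $F$ be any complex $\calo(-1)^p\to\calo^q\to\calo(1)^r$ in degrees $-1,0,1$. The hypercohomology of $F(-2)$ vanishes. If $D$ is the total Dolbeault differential, the rule $h\mapsto xD^{-1}(yh)-yD^{-1}(xh)$ therefore defines a map
$$\nu_{x,y}:\ \C^p=\mathbb H^2(F(-3))\to\mathbb H^1(F(-1))=\C^r.$$
It is functorial in $F$, and bilinear and skew in $x,y$. For the monad \eqref{big monad}, the left side of \eqref{displ} is $\int\langle f\xi,\nu_{x,y}(g\xi)\rangle$. As this monad is self-dual, $g\xi$ has coordinates $\xi_j(g)$, up to a common sign. So it suffices to show that the $(i,j)$ entry of $\nu_{x,y}$ is a fixed nonzero multiple of $A_{ij}\wedge x\wedge y$.

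Consider the Koszul complex $\wedge^2S_1\otimes\calo(-1)\to S_1\otimes\calo\to\calo(1)$. For it, $\nu$ is an $SL_4$-invariant bilinear form on $\wedge^2S_1$, hence a multiple of the wedge product. The subcomplex $\calo(-1)\to B\to\calo(1)^k$ of \eqref{big monad} given by the column $\beta_j$ maps to the Koszul complex by $A_{ij}$, the $i$-th row of $\beta$ and the $i$-th projection. Functoriality gives the required formula, with some constant.

The same argument applies to a null correlation bundle $F$. Let $L=\{x=y=0\}$ be a line on which $F$ is trivial. The Koszul resolution of $\mathcal I_L$ identifies $\pm\nu_{x,y}$ with the composition $H^2(F(-3))\simeq H^1(F\otimes\mathcal I_L(-1))\to H^1(F(-1))$, which is bijective. So the constant is nonzero.

Finally, suppose that the left side of \eqref{displ} vanishes identically for a skew form $\omega$. Exchanging linear factors one at a time gives $\omega(x_1\cdots x_d,y_1\cdots y_d)=\omega(y_1\cdots y_d,x_1\cdots x_d)$, so $\omega=0$.
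\end{proof}

\begin{proposition}\label{second order}
Let $[E]\in\calf_0(a,k)$ and $\xi\in H^2(\bE(-a))$. Then $E$ has arbitrarily small deformations $E'$ with $h^1(E'(-2))\le\dim\ker\omega_\xi$.
\end{proposition}

\begin{proof}
Choose a $C^\infty$ section $s'$ of $\bE(-a)$ with $\langle s,s'\rangle=1$, and identify $E$ smoothly with the orthogonal complement of $s$ and $s'$. The form $\db s'$ has values in $K(-a)$. Let $\gamma$ be its image in $E(-a)$. Then $g\mapsto[g\gamma]$ is the isomorphism $S_d\simeq H^1(E(-2))$ of \eqref{H1E}. For a form $\psi$ with values in $\ad E$, the pairing $\langle\psi\,\cdot\,,\cdot\rangle$ is symmetric on sections, hence skew on 1-forms. In particular, $\langle\psi\gamma,\gamma\rangle=0$.

By \eqref{tangent}, $\xi$ is the image of the class of a harmonic $(0,1)$-form $\phi$ with values in $\ad E$. Extend $\phi$ by zero on $s$ and $s'$ to a form $\tilde\phi$ with values in $\mathfrak q$. Then $(\db\tilde\phi)(s')=\phi\gamma$. The description of the inclusion $K(-a)\subset\mathfrak q$ in \eqref{q} shows that $\phi\gamma$ represents $\xi$, and we use this representative. Since $H^2(K(-2))=0$, the forms $u_g$ can be chosen with values in $K(-2)$. Let $\bar u_g$ be their images in $E(-2)$.

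As $H^2(\ad E)=0$, the Kuranishi family contains a curve of bundles $E_\eps$ with operators $\db+\eps\phi+\eps^2\phi_2+\cdots$, where the $\phi_i$ have values in $\ad E$. By base change, the classes in $H^1(E(-2))$ which extend along this curve form a subspace of dimension at least $h^1(E_\eps(-2))$, for small $\eps\ne0$. We show that this subspace lies in $\ker\omega_\xi$.

If $[g\gamma]$ extends, there are forms $\eta_1,\eta_2$ with
$$\db\eta_1+g\xi=0,\qquad\db\eta_2+\phi\eta_1+g\phi_2\gamma=0.$$
Pair the second equation with the closed form $f\gamma$, $f\in S_d$, and integrate. The first and third terms contribute zero, and $\langle\phi\eta_1,\gamma\rangle=-\langle\xi,\eta_1\rangle$. Thus $\int\langle f\xi,\eta_1\rangle=0$. By the first equation $\eta_1+\bar u_g$ is closed, while $f\xi=\db\bar u_f$ is exact. Hence
\[\omega_\xi(f,g)=\int\langle f\xi,\bar u_g\rangle=\int\langle f\xi,\eta_1+\bar u_g\rangle=0.\qedhere\]
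\end{proof}

We shall compute the limit of $\omega_\xi$ along an arc \eqref{arc}. For a line $L$ put $R_j(L)=H^0(\calo_L(j))$, viewed as polynomials in an affine coordinate $z$. A functional $\eta\in R_{d-1}(L)^\vee$ defines a skew form on $R_d(L)$ by means of the B\'ezoutian:
$$\theta_\eta(F,G)=(\eta\otimes\eta)\left(\frac{F(z)G(w)-F(w)G(z)}{z-w}\right).$$
This construction is $SL_2$-equivariant. We also regard $\theta_\eta$ as a form on $S_d$. Direct substitution gives
\begin{equation}\label{displ line}
\theta_\eta(xf,yg)-\theta_\eta(yf,xg)=2\det(x|_L,y|_L)\,\eta(f)\,\eta(g).
\end{equation}

\begin{lemma}\label{Bezout}
\begin{enumerate}
\item[(i)] A general element $\eta$ of any subspace of $R_{d-1}(L)^\vee$ of dimension $\ge d/2$ has $\rk\theta_\eta=2\lceil d/2\rceil$.
\item[(ii)] For any subspace $X\subset R_d(L)$ and general $\eta\in R_{d-1}(L)^\vee$, the form $\theta_\eta|_X$ has corank $\le1$.
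\item[(iii)] Let $\omega$ be a skew form on $S_d$ of corank $\ge2$. For a general flag $p\in L$ and general $c\in\C$, we have $\rk(\omega+c\,\theta_{\ev_p})=\rk\omega+2$, where $\ev_p$ is evaluation at $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta_j$ be the functional taking the coefficient of $z^j$. Then $\theta_{\eta_j}(z^i,z^{i'})$ equals $\pm1$ if $i+i'=2j+1$, and 0 otherwise. So $\theta_{\eta_j}$ is nondegenerate on the span of $1,\dots,z^{2j+1}$ if $2j+1\le d$.

The $r$-dimensional subspaces violating (i), respectively (ii), form a closed $SL_2$-invariant subset of a Grassmannian. If nonempty, it contains a fixed point of each Borel subgroup. It therefore contains the span of $\eta_0,\dots,\eta_{r-1}$, respectively, of $1,\dots,z^{r-1}$. This contradicts the computation above.

For (iii), recall that for two skew forms and general $c$,
\begin{equation}\label{perturb}
\rk(\omega+c\,\theta)\ge\rk\omega+\rk(\theta|_{\ker\omega}).
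\end{equation}
The form $\theta_{\ev_p}(F,G)=(F'G-FG')(p)$ has rank 2. If $F,G\in\ker\omega$ are linearly independent, then $F/G$ is nonconstant, so this value is nonzero for a general flag.
\end{proof}

Given lines $L_i=C_i$ and morphisms $v_i$, call a tuple of functionals $\xi_i\in R_{d-1}(L_i)^\vee$ a \emph{relation} if it annihilates the image of $\Phi=\Phi_{d-2}$. Over the locus where $\Phi$ is injective, the relations form a vector bundle.

\begin{lemma}\label{config}
Let $k\ge2$, $3k>2(d^2-1)$ and $(d,k)\ne(2,3),(2,4),(4,11)$. There are data $(L_i,v_i)$ with $\Phi$ injective, a relation $(\xi_i)$, and constants $c_i$, such that $\sum c_i\theta_{\xi_i}$ has corank $\le1$ on $S_d$.
\end{lemma}

\begin{proof}
We can always add a line with $\xi_i=0$, so for each $d$ we take the least admissible $k$. Put
$$N=\dim S_{d-2}=\tfrac16d(d^2-1),\qquad q=\big\lfloor\tfrac16(d+2)(d+3)\big\rfloor.$$
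By \eqref{HH}, the restriction $S_d\to\bigoplus R_d(L_i)$ is surjective for $q$ general lines and injective for $q+1$. It is bijective for $q$ lines unless $d\equiv2\pmod3$.

\emph{The cases $d\le2$.} For $d=1$, $k=2$, every tuple is a relation, and two skew lines give rank 4. For $d=2$, $k=5$, choose general flags $p_i\in L_i$ and general $v_i$ vanishing at $p_i$. Then $\Phi$ is injective, $(\ev_{p_i})$ is a relation, and Lemma \ref{Bezout}(iii) gives rank 10.

\emph{Odd $d\ge3$.} Here $k\ge q+1$. Take general data. By Lemma \ref{max rank}, $\Phi$ is injective, and it becomes surjective when any line is omitted. So the space of relations embeds in each $R_{d-1}(L_i)^\vee$. Its dimension $kd-4N$ equals $d$ if $3\nmid d$, and $2d/3$ if $3\mid d$. By Lemma \ref{Bezout}(i), for a general relation each $\theta_{\xi_i}$ is nondegenerate on $R_d(L_i)$. The kernel $X$ of $\sum_{i\le q}\theta_{\xi_i}$ then consists of the forms vanishing on $L_1,\dots,L_q$. If $X\ne0$, then $3\nmid d$, so $\xi_{q+1}$ is a general element of $R_{d-1}(L_{q+1})^\vee$. Since $X$ embeds in $R_d(L_{q+1})$, Lemma \ref{Bezout}(ii) and \eqref{perturb} finish this case.

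\emph{Even $d\ge6$.} Now each $\theta_{\xi_i}$ has a kernel on $R_d(L_i)$. To compensate for these kernels we split the configuration into independent parts. Write $k=2m+k_3+k_4$ and choose $l_3,l_4$ as follows:
$$\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
&m&k_3&k_4&l_3&l_4\\ \hline
d=6&6&6&6&5&6\\
d\ge8,\ 3\nmid d&(d^2-4)/6&m+2&m+1&(d-1)(d-8)/6&m+1\\
d\ge12,\ 3\mid d&(d^2-6)/6&m+3&m+1&(d-1)(d-12)/6&m+1
\end{array}$$
Put $r=k_3+k_4-l_3-l_4$. In every row we have $0\le l_3\le k_4$, $l_4\le k_3$ and
\begin{gather}
2md+r=2N+d/2,\qquad md-1\le N,\label{count 1}\\
k_3(d-1)+l_3=N,\qquad k_4(d-1)+l_4>N,\label{count 2}\\
q\le2m,\qquad qd+2l_4\ge\dim S_d-1.\label{count 3}
\end{gather}
For $d\ge8$ the last inequality follows from $\dim S_d-qd\le(d^2+7d+6)/6$ and $l_4\ge d^2/6$.

On $2m$ general lines take general $v_i$ involving only $f_1,f_2$. Degenerate the other lines as in \eqref{degen}, assigning $k_3$ of them to $f_3$ and $k_4$ to $f_4$. Assign the points of $l_4$ of the former to $f_4$, and the points of $l_3$ of the latter to $f_3$. Assign each of the remaining $r$ points to a general linear combination of $f_1$ and $f_2$. The limit of the rescaled map $\Phi$ is a direct sum $\Psi\oplus\Psi_3\oplus\Psi_4$, whose summands act on $(f_1,f_2)$, $f_3$ and $f_4$.

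The map $\Psi$ is injective. To see this, degenerate it further: assign $m$ lines to each of $f_1,f_2$, with their points assigned to the other one, and divide the $r$ points evenly between $f_1$ and $f_2$. Then apply \eqref{HH} and \eqref{count 1}. If one of the $2m$ lines is omitted, the others impose $md-1$ and $md-d+1$ conditions in this degeneration. By \eqref{count 1}, the $r$ points can then be divided so that both totals are $\le N$. So $\Psi$ becomes surjective when any one of these lines is omitted. Its space of relations, of dimension $d/2$, therefore embeds in each $R_{d-1}(L_i)^\vee$. Fix a general relation $(\xi'_i)$ of $\Psi$. By Lemma \ref{Bezout}(i), the sum $\omega$ of $q$ of the forms $\theta_{\xi'_i}$ has rank $qd$.

By \eqref{HH} and \eqref{count 2}, the map $\Psi_3$ is bijective, and $\Psi_4$ is injective even after any one of its points is omitted. So $\Psi_4$ has a relation in which all $l_4$ points $p_i$ occur with nonzero coefficients. The flags $p_i\in L_i$ of these points do not enter into $\Psi$, so they can be taken general with respect to $\omega$. By Lemma \ref{Bezout}(iii) and \eqref{count 3}, some form $\omega+\sum c_i\theta_{\ev_{p_i}}$ has corank $\le1$.

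The limit map is injective, so the sum of the two chosen relations extends to a relation $(\xi_i(\tau))$ for small $\tau\ne0$. On the first $2m$ lines, $\xi_i(\tau)\to\xi'_i$. On the $l_4$ lines whose points are assigned to $f_4$, the rescaling after \eqref{degen} shows that $\tau\xi_i(\tau)$ tends to a nonzero multiple of $\ev_{p_i}$. Hence, for small $\tau\ne0$, a linear combination of the $\theta_{\xi_i(\tau)}$ has corank $\le1$.

\emph{The case $d=4$, $k=12$.} Use the same construction with $m=k_3=k_4=l_3=l_4=3$ and $r=0$. Here $N=10$. The map $\Psi$ is injective and has a 4-dimensional space of relations. This dimension drops to at most 1 when a line is omitted, as the two counts are then 11 and 9. So the relations project onto a subspace of dimension $\ge3$ for each line, and the six forms $\theta_{\xi'_i}$ add up to a form of rank 24. Both $\Psi_3$ and $\Psi_4$ impose 12 conditions, so they are injective and have relations involving all their points. These six points raise the rank to $34=\dim S_4-1$, and we conclude as before.
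\end{proof}

We can now prove the main result of this section. By Proposition \ref{dichotomy}(i), the family $\calf_0(a,k)$ is nonempty for $3k\le2a(a+2)$ and empty for $3k\ge2(a+1)(a+3)$.

\begin{theorem}\label{Thm C}
Let $a\ge3$, $3k>2(a-1)(a-3)$ and $(a,k)\ne(4,3),(4,4),(6,11)$. Every $[E]\in\calf_0(a,k)$ is a smooth point of $\calb(0,n)$ and lies on a component of dimension $8n-3$. A general bundle $E'$ of this component is an instanton if $a\not\equiv2\pmod4$, and has $h^1(E'(-2))=1$ if $a\equiv2\pmod4$.
\end{theorem}

\begin{proof}
The first assertion is in Proposition \ref{dichotomy}(iii). We claim that there are $\beta\in\calp$ with $h^0(\bE_\beta(d-2))=0$ and $\xi\in H^2(\bE_\beta(-a))$ such that $\omega_\xi$ has corank $\le1$.

If $k=1$, then $d=1$ and $\beta$ is subject to no equations. A general $A_{11}$ is nondegenerate, and the claim follows from \eqref{displ}.

For $k\ge2$ take the data of Lemma \ref{config}. After a small perturbation, the lines are disjoint, each $v_i$ is surjective along $L_i$, and all $c_i\ne0$. Let $\sigma_i=(x_i,y_i)$ be equations of $L_i$, and consider the arc \eqref{arc}. In degree $d-2$ the cokernel of $\tilde\beta(0)$ has dimension $kd-4N=-\chi(\bE(d-2))$. For small $\eps\ne0$ the cokernel of $\tilde\beta(\eps)$ cannot be smaller, by \eqref{H1} and \eqref{H23}. So its dimension is constant and $h^0(\bE_{\beta(\eps)}(d-2))=0$. It follows that the relation $(\xi_i)$ is a limit of classes $\xi(\eps)\in H^2(\bE_{\beta(\eps)}(-a))$.

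As $\eps\to0$, we have $A_{ij}\to0$ for $i\ne j$, and $A_{ii}$ tends to a nonzero multiple of $x_i\wedge y_i$. The function $x_i\wedge y_i\wedge x\wedge y$ is a nonzero multiple of $\det(x|_{L_i},y|_{L_i})$. By Lemma \ref{formula} and \eqref{displ line},
$$\omega_{\xi(\eps)}\longrightarrow\sum_i c'_i\,\theta_{\xi_i},\qquad c'_i\ne0.$$
Rescaling $x_i$ rescales $c'_i$ and does not change $\Phi$. So we may assume $c'_i=c_i$, and the claim follows.

The pairs $(\beta,\xi)$ with $h^0(\bE_\beta(d-2))=0$ form a vector bundle over an open subset of $\calp$, and the corank condition is open. Hence a general $\beta\in\calp$ admits such a $\xi$. If $\calf_0(a,k)$ is nonempty, then $Y^{nat}$ dominates $\calp$. Proposition \ref{second order} now shows that $h^1(E'(-2))\le1$ for a general bundle $E'$ of the unique component containing $\calf_0(a,k)$.

The parity of $h^1(E'(-2))$ is the Atiyah--Rees invariant, which is constant in connected families \cite[Corollary 2.4]{H}. By \eqref{H1E} it is the parity of $\binom{a+1}{3}$, and this number is odd exactly when $a\equiv2\pmod4$.
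\end{proof}

\section{Examples of components with small values of $c_2$}\label{section 6}

We list the components given by Theorems \ref{Thm A} and \ref{Thm B} for $a\le7$. They include the twelve examples in \cite[Section 5]{TTV}.

\subsection{Components $\calm_0(a,k)$}
The table contains all members of the series with $n\le64$.
$$\begin{array}{c|c|c|c}
a&k&n&\text{dimension}\\ \hline
2&k\ge1&n\ge5&29+8k\\
4&1,2&17,18&129+6k\\
5&1,\dots,5&26,\dots,30&213+5k\\
6&1,\dots,10&37,\dots,46&325+4k\\
7&1,\dots,16&50,\dots,65&469+3k
\end{array}$$
The value $a=3$ does not occur. By Proposition \ref{dichotomy} and Theorem \ref{Thm C}, for $1\le k\le10$ the family $\calf_0(3,k)$ has codimension $k$ in a component of $\calb(0,9+k)$ whose general bundle is an instanton. For $k=1$ this accounts for the exception $a=3$ in \cite{AJTT}.

\subsection{Components $\calm_{-1}(a,k)$}
The table contains all members of the series with $n\le72$.
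$$\begin{array}{c|c|c|c}
a&k&n&\text{dimension}\\ \hline
4&1,2&22,24&165+11k\\
5&1,\dots,4&32,34,36,38&263+9k\\
6&1,\dots,6&44,46,\dots,54&391+7k\\
7&1,\dots,10&58,60,\dots,76&553+5k
\end{array}$$

\end{document}
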